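\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\rr}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\de}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{Optimal amplitudes in the fast spreading scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find how strong a hyperbolic flow must be to prevent blow-up in the Patlak-Keller-Segel equation on $\rr^d$, for every $d\geq2$. For data of height $L$ and mass $M$, with $\mu=ML^{(d-2)/2}$ large, the critical amplitude is of order $L\log\mu$. The amplitude $2L\log\mu$ always suffices, while $(1-o(1))L\log\mu$ (half of this when $d=2$) does not. For the Couette flow we show that the amplitude $CL\mu$ suffices, and that this order is optimal when $d\geq3$. We also identify all linear incompressible flows that suppress blow-up.
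\end{abstract}

\maketitle

\section{Introduction and Main Results}

In this paper we ask how fast a fluid has to spread a population of cells in order to keep it from collapsing. The cell density $n\geq0$ solves the advective Patlak-Keller-Segel (PKS) equation
\begin{equation}\label{PKS}
\pa_tn+A\,Bx\cdot\na n=\de n-\na\cdot(n\na c),\qquad -\de c=n,\qquad x\in\rr^d,\quad d\geq2.
\end{equation}
Here $A\geq0$ is the amplitude of the flow, $B$ is a real matrix with $\tr B=0$, and $\na c$ is the Newtonian field of $n$. We consider three advection regimes.

\medskip\noindent
\textbf{(A1) Hyperbolic flow:} $Bx=(-\frac{x_1}{d-1},\dots,-\frac{x_{d-1}}{d-1},x_d)$.

\smallskip\noindent
\textbf{(A2) Linear shear (Couette) flow:} $Bx=(x_2,0,\dots,0)$.

\smallskip\noindent
\textbf{(A3) General linear flow:} $B$ is any trace-free matrix.

\medskip
Our only assumptions on the initial data are
\begin{equation}\label{data}
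0\leq n_0\leq L,\qquad \|n_0\|_1\leq M.
\end{equation}
Replacing $n$ by $L^{-1}n(t/L,x/\sqrt L)$ turns $(L,M,A)$ into $(1,\mu,A/L)$, where
\[
\mu:=ML^{(d-2)/2}.
\]
We define the \emph{critical amplitude} $A_*(\mu)\in[0,\infty]$ to be the infimum of all $A_0\geq0$ such that, whenever $A\geq A_0L$, every solution with data \eqref{data} is global and bounded. The local theory is recalled in the appendix.

\subsection{Hyperbolic Flow Regime}
Without a flow, large concentrated data blow up in finite time \cite{BDP,CPZ,CCE}. Kiselev-Xu \cite{KX} discovered that strong mixing prevents this on tori, and other flows on periodic domains were studied by Bedrossian-He \cite{BH} and Iyer-Xu-Zlato\v s \cite{IXZ}. On $\rr^2$, He-Tadmor \cite{HT} showed that the flow \textbf{(A1)} prevents blow-up for a class of data with mass below $16\pi$.

The closest work to ours is that of He-Tadmor-Zlato\v s \cite{HTZ}. For $d\in\{2,3\}$ and $n_0\in L^1\cap H^2$ with a finite second moment, they proved that the solution stays bounded once $A\geq A_0(\|n_0\|_{L^1\cap H^2})$. When $d=3$ they also obtained the decay $\|n(t)\|_2\leq t^{-1/2}$. Their proof treats aggregation as a perturbation of the passive scalar dynamics, and for $d=2$ it requires $A/\log A\gtrsim ML$.

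We show that the true dependence on the mass is logarithmic, in all dimensions. Let
\begin{equation}\label{gamma}
k:=\frac1{\max\{d,5\}},\qquad \gamma_d:=\frac{1+k\log\frac1{2k}}{1-2k},\qquad
\vartheta_d:=\begin{cases}1/2,&d=2,\\1,&d\geq3.\end{cases}
\end{equation}
Since $k\log\frac1{2k}\leq\frac1{2e}$, we have $1<\gamma_d<2$. Also, $\gamma_d=1+O(d^{-1}\log d)$.

\begin{thm}[{\bf PKS + hyperbolic flow}]\label{T.hyp}
Let $d\geq2$ and let $B$ be from \textbf{(A1)}.

(i) For each $\gamma>\gamma_d$ (for instance $\gamma=2$) there is $C=C(d,\gamma)$ such that if
\[
A\geq L\max\{\gamma\log\mu,\,C\},
\]
then every solution to \eqref{PKS} with data \eqref{data} is global, and
\[
\sup_{t\geq0}\|n(t)\|_\infty\leq\frac L{2k},\qquad \sup_{t\geq0}e^{At}\|n(t)\|_\infty<\infty .
\]

(ii) There is $C=C(d)$ such that if $\mu\geq C$ and
\[
0\leq A\leq\vartheta_dL\big(\log\mu-(d+1)\log\log\mu-C\big),
\]
then some solution with $n_0\in C_c^\infty(\rr^d)$ satisfying \eqref{data} blows up in finite time.

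In particular,
\begin{equation}\label{limits}
\vartheta_d\leq\liminf_{\mu\to\infty}\frac{A_*(\mu)}{\log\mu}\leq\limsup_{\mu\to\infty}\frac{A_*(\mu)}{\log\mu}\leq\gamma_d<2.
\end{equation}
\end{thm}

The logarithm has a simple origin. The maximum principle gives the flow a time $1/L$ in which to act, and in that time it stretches by the factor $e^{A/L}$, which competes with $\mu$. However, the chemotactic velocity can be of size $\mu^{1/d}$ (when $L=1$), so it is not a perturbation in either half of the theorem. In (i) we use that its \emph{gradient} is only of size $\log\mu$, so the total velocity field is still hyperbolic. In (ii) we show that the solution follows a collapsing ellipsoid until its density exceeds a large multiple of $A$. The key is an affine invariant stability estimate, Lemma \ref{L.ell}, whose constants depend on neither the amplitude nor the eccentricity.

\medskip\noindent
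{\bf Remark.} Theorem \ref{T.hyp} gives the optimal order of $A_*$ in each dimension, and the two constants in \eqref{limits} have the same limit as $d\to\infty$. We do not determine the exact constant for any fixed $d$. The decay rate $e^{-At}$ is optimal: if $n_0\not\equiv0$ has a finite second moment, then \eqref{cov} below and Chebyshev's inequality confine half of the mass to a set of volume $O(e^{At})$.

\subsection{Shear Flow Regime}
Deng-Shi-Wang \cite{DSW} proved that a strong Couette flow on $\rr^3$ prevents blow-up for exponentially decaying data, in a model with degradation of the chemoattractant. On $\rr^2$, Chen-Wang-Yang \cite{CWY} obtained the explicit sufficient condition
\[
A>C\big(\|\langle D_{x_1}\rangle^m\langle D_{x_1}^{-1}\rangle^{\ep}n_0\|_2^2+1\big)^{9/2},\qquad \tfrac13<\ep<\tfrac12<m,
\]
and asked for the optimal amplitude. In domains that are periodic along the flow, blow-up in three dimensions persists at all amplitudes above a critical mass \cite{BH,CWWW}.

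\begin{thm}[{\bf PKS + Couette flow}]\label{T.shear}
Let $d\geq2$ and let $B$ be from \textbf{(A2)}. There is $C=C(d)$ such that the following hold.

(i) If $A\geq CL\max\{\mu,1\}$, then every solution to \eqref{PKS} with data \eqref{data} is global, and $\|n(t)\|_\infty\leq2L$ for all $t\geq0$.

(ii) If $d\geq3$, $\mu\geq C$, and $0\leq A\leq C^{-1}L\mu$, then some solution with data \eqref{data} blows up in finite time.
\end{thm}

Hence $A_*(\mu)$ is of order $\mu$ when $d\geq3$. For $n_0=\lambda f$ on $\rr^2$, with $f$ fixed and $\lambda$ large, part (i) replaces the condition $A\gtrsim\lambda^9$ of \cite{CWY} by $A\gtrsim\lambda^2$. We do not know whether (ii) holds for $d=2$, where the next theorem only gives $A_*(\mu)\gtrsim\mu^{1/5}$.

\subsection{General Linear Flows}
The Jordan form of $B$ decides whether the critical amplitude is logarithmic, polynomial, or infinite.

\begin{thm}[{\bf PKS + linear flow}]\label{T.gen}
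Let $d\geq2$ and $\tr B=0$. There is $C=C(d,B)$ such that the following hold for $\mu\geq C$.

(i) If $B$ has an eigenvalue off the imaginary axis, then $C^{-1}\log\mu\leq A_*(\mu)\leq C\log\mu$.

(ii) If all eigenvalues of $B$ are imaginary and $B$ is not diagonalizable over $\mathbb C$, then $C^{-1}\mu^{1/(d^2+1)}\leq A_*(\mu)\leq C\mu^3$.

(iii) In the remaining case, $B$ is similar to a skew-symmetric matrix and $A_*(\mu)=\infty$. In fact, a single initial datum leads to blow-up for every $A$.
\end{thm}

Section \ref{S.hyp} develops the main estimates, for general $B$, and proves Theorem \ref{T.hyp}. Theorems \ref{T.shear} and \ref{T.gen} are proved in Sections \ref{S.shear} and \ref{S.gen}, and the appendix contains the local theory. Unless stated otherwise, constants depend only on $d$ and $B$. Matrix norms are operator norms, and inequalities between symmetric matrices are inequalities between quadratic forms.

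\section{Hyperbolic Flow Regime}\label{S.hyp}

By scaling, we take $L=1$ from now on, so that $\mu=M$. Theorem \ref{T.loc} shows that the solution exists on $[0,1)$ and that
\begin{equation}\label{rho}
\|n(t)\|_\infty\leq\rho(t):=\frac1{1-t}.
\end{equation}
As in \cite{KX,HTZ}, we obtain global bounds by restarting. Suppose that for some $t_*\in(0,1)$, all solutions with data \eqref{data} satisfy $\|n(t_*)\|_\infty\leq1$. Since mass is conserved, they are then all global and bounded by $\rho(t_*)$.

\subsection{Estimates on the Linear Evolution and the Chemical Gradient}
The change of variables $x\mapsto e^{-tAB}x$ shows that the solution operator of $\pa_tf+ABx\cdot\na f=\de f$ is
\begin{equation}\label{kernel}
\mathcal S_tf(x)=\int g_t(e^{-tAB}x-y)f(y)\,dy,\qquad Q_t:=\int_0^te^{-sAB}e^{-sAB^T}ds,
\end{equation}
where $g_t$ is the centered Gaussian density with covariance $2Q_t$. In particular,
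\begin{equation}\label{linear}
\|\mathcal S_tf\|_\infty\leq(\det Q_t)^{-1/2}\|f\|_1,\qquad \|\mathcal S_t\pa_jf\|_\infty\leq\big((Q_t^{-1})_{jj}\big)^{1/2}\|f\|_\infty .
\end{equation}
With $\omega:=|\mathbb S^{d-1}|$, we have
\begin{equation}\label{field}
\na c(x)=\frac1\omega\int\frac{y-x}{|y-x|^d}\,n(y)\,dy,\qquad \|\na c\|_\infty\lesssim\|n\|_1^{1/d}\|n\|_\infty^{1-1/d}.
\end{equation}
Let $\av{\cdot}$ denote the average over $\theta\in\mathbb S^{d-1}$. Polar coordinates write $\na c$ as an average of one-dimensional fields, as in the method of rotations \cite{CZ}:
\begin{equation}\label{lines}
\na c=\av{\theta\,\mathcal E_\theta},\qquad \mathcal E_\theta(x):=\frac12\int_\rr\sgn(r)\,n(x+r\theta)\,dr.
\end{equation}
We also need a logarithmic bound of Beale-Kato-Majda type \cite{BKM}, with an explicit leading constant.

\begin{lem}\label{L.hess}
If $0\leq n\leq\rho$, $\|n\|_1\leq M$, and $0<r\leq R$, then with $k$ from \eqref{gamma},
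\[
\|\na^2c\|_\infty\leq dk\,\rho\log\frac Rr+C\big(\rho+r\|\na n\|_\infty+MR^{-d}\big).
\]
\end{lem}

\begin{proof}
For a unit vector $e$, let $\Omega(\theta):=d(e\cdot\theta)^2-1$. Then $\av\Omega=0$ and
\[
e\cdot\na^2c(x)e=-\frac{n(x)}d+\frac1\omega\,\mathrm{p.v.}\!\int\frac{\Omega(z/|z|)}{|z|^d}\,n(x+z)\,dz.
\]
The regions $|z|<r$ and $|z|>R$ contribute $O(r\|\na n\|_\infty)$ and $O(MR^{-d})$. Since $0\leq n\leq\rho$, the rest is at most $\frac12\av{|\Omega|}\rho\log\frac Rr$ in absolute value. Finally,
$\frac12\av{|\Omega|}\leq\frac12\av{\Omega^2}^{1/2}=\big(\frac{d-1}{2(d+2)}\big)^{1/2}\leq dk$.
\end{proof}

Let $U:=ABx+\na c$ be the total velocity, with Jacobian $\na U=AB+\na^2c$. The next lemma turns hyperbolicity of $U$ into decay of $n$. We express hyperbolicity through an indefinite quadratic form, as is customary in dynamics \cite{Lew}.

\begin{lem}\label{L.spread}
Let $H$ be a symmetric matrix with a positive eigenvalue. There are $C_1,C_2\geq1$, depending only on $H$, with the following property. Let $n$ be a solution with mass at most $M$ and $\|\na U\|_\infty\leq\Lambda$ on a time interval $[t_0,t_2]$, with $t_0>0$ and $t_1:=t_0+(C_1\Lambda)^{-1}\leq t_2$. Assume that for some integrable $\beta$,
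\begin{equation}\label{cone}
\zeta\cdot H\na U(t,x)\zeta\geq\beta(t)\,\zeta\cdot H\zeta\qquad\forall x,\zeta\in\rr^d,\ t\in[t_1,t_2].
\end{equation}
Then
\[
\|n(t_2)\|_\infty^d\leq C_2M\Lambda^{1/2}\|\na n(t_2)\|_\infty^{d-1}\exp\Big(-\int_{t_1}^{t_2}\beta\,dt\Big).
\]
\end{lem}

\begin{proof}
Let $\tau:=t_1-t_0$, and fix a unit vector $e$ with $e\cdot He>0$. By Theorem \ref{T.loc}, $n(t)/\|n_0\|_1$ is the law of $X_t$, where $dX_t=U(t,X_t)\,dt+\sqrt2\,dW_t$. The variable $a:=\tau^{-1/2}e\cdot(W_{t_1}-W_{t_0})$ is standard normal, and for $t\geq t_0$ we have
\[
W_t-W_{t_0}=\widetilde W_t+a\,\tau^{-1/2}\min\{t-t_0,\tau\}\,e,
\]
with $a$ independent of $(X_{t_0},\widetilde W)$. Fix $(X_{t_0},\widetilde W)$ and regard $X_t$ as a function of $a$. For $a\neq a'$, the quotient $\zeta:=(X(a)-X(a'))/(a-a')$ solves
\[
\zeta'=Z(t)\zeta+\sqrt{2/\tau}\,\mathbf 1_{\{t<t_1\}}e,\qquad\zeta(t_0)=0,
\]
where $Z(t)$ is an average of $\na U(t,\cdot)$ over a segment. So $\zeta(t_1)=\sqrt{2\tau}\,(e+O(\Lambda\tau))$, and $\zeta\cdot H\zeta\geq\tau\,e\cdot He$ at time $t_1$ if $C_1$ is large. After that time, \eqref{cone} gives $(\zeta\cdot H\zeta)'\geq2\beta\,\zeta\cdot H\zeta$. Hence
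\[
|\zeta(t_2)|\gtrsim J:=\Lambda^{-1/2}\exp\int_{t_1}^{t_2}\beta\,dt.
\]
The values of $a$ for which $X_{t_2}$ lies in a given ball of radius $r$ thus form a set of diameter $O(r/J)$. It follows that $n(t_2)$ has mass $O(Mr/J)$ in each such ball.

Let $N:=\|n(t_2)\|_\infty$. Then $n(t_2)\geq N/2$ on some ball of radius $r=N/(2\|\na n(t_2)\|_\infty)$. So $Nr^d\lesssim Mr/J$, which is the claim.
\end{proof}

\subsection{Suppression of Blow-up}\label{S.supp}
In this subsection we let $\delta:=2k$ and $t_*:=1-\delta\geq\frac35$. We may assume $M\geq2$.

\begin{lem}\label{L.der}
If $A\geq\max\{\log M,10\}$, then for all $t\in[2/A,t_*]$,
\[
\|\na n(t)\|_\infty\lesssim A^{1/2},\qquad \|\na^2c(t)\|_\infty\leq K(t):=k\rho(t)\log M+C\log A .
\]
\end{lem}

\begin{proof}
On $[0,t_*]$ we have $n\leq1/\delta$. Theorem \ref{T.loc}(b), applied on intervals of length $C^{-1}(A+M)^{-1}$, gives $\|\na n(t)\|_\infty\lesssim(A+M)^{1/2}$ for $t\in[1/A,t_*]$. Lemma \ref{L.hess} with $r=(A+M)^{-1/2}$ and $R=M^{1/d}$ then yields $\|\na U(t)\|_\infty\lesssim A+\log(A+M)\lesssim A$ for these $t$.

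We now improve the gradient bound by Bernstein's method. With $\mathcal L:=\pa_t+U\cdot\na-\de$, we have $\mathcal Ln=n^2$, so
\[
\mathcal L|\na n|^2\leq(2\|\na U\|_\infty+4n)|\na n|^2,\qquad \mathcal Ln^2=-2|\na n|^2+2n^3 .
\]
If $\tau=(CA)^{-1}$ with $C\geq1$ large and $[s,s+\tau]\subseteq[1/A,t_*]$, it follows that $\mathcal L\big((t-s)|\na n|^2+n^2\big)\leq2n^3$ on this interval. The maximum principle gives $\tau\|\na n(s+\tau)\|_\infty^2\lesssim1$, which is the first claim. The second is Lemma \ref{L.hess} with $r=A^{-1/2}$ and $R=M^{1/d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.hyp}(i)]
Here constants may also depend on $\gamma$.

\smallskip
\textbf{Step 1: Hyperbolicity.} Write $\zeta=(\zeta_-,\zeta_d)$ and let $H:=\diag(-1,\dots,-1,1)$. If $\|\na^2c(t)\|_\infty\leq K\leq A/2$, then
\begin{equation}\label{hypcone}
\zeta\cdot H\na U\zeta\geq A\zeta_d^2-K|\zeta|^2\geq(A-K)\big(\zeta_d^2-|\zeta_-|^2\big).
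\end{equation}
So \eqref{cone} holds with $\beta=A-K$.

\smallskip
\textbf{Step 2: Global bound.} Let $A\geq\gamma\log M$ be large. Since $k\rho\leq\frac12$ on $[0,t_*]$ and $\gamma>1$, the function $K$ from Lemma \ref{L.der} satisfies $K\leq\frac A{2\gamma}+C\log A\leq\frac A2$. We apply Lemma \ref{L.spread} with $t_0=2/A$, $t_2=t_*$, and $\Lambda=2A$. Since $t_1\leq3/A$ and $\int_0^{t_*}\rho\,dt=\log\frac1\delta$, we obtain
\begin{align*}
d\log\|n(t_*)\|_\infty&\leq\Big(1+k\log\frac1\delta\Big)\log M-(1-\delta)A+C\log A\\
&=(1-\delta)(\gamma_d\log M-A)+C\log A\leq-(1-\delta)\Big(1-\frac{\gamma_d}\gamma\Big)A+C\log A.
\end{align*}
Thus $\|n(t_*)\|_\infty\leq\frac12$ for large $A$. Restarting shows that $n$ is global and bounded by $1/\delta$.

\smallskip
\textbf{Step 3: Decay.} In this step constants may depend on the solution and on $A$, but not on $t$. Let $N(t):=\|n(t)\|_\infty$. The hypothesis on $A$ remains valid when $L$ is decreased. So Step 2 can be repeated with $L=\frac12,\frac14,\dots$, and $N(t)\to0$.

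By Theorem \ref{T.loc}, for a fixed small $\tau>0$ and all $t\geq\tau$ we have $N(t)+\|\na n(t)\|_\infty\lesssim N(t-\tau)$. For large $t$, Lemma \ref{L.hess} with $r=1$ and $R=N(t-\tau)^{-1/d}$ then gives
\[
K_1(t):=\|\na^2c(t)\|_\infty\lesssim N(t-\tau)^{1/2}.
\]
Fix $t_0$ so large that $K_1\leq A/2$ on $[t_0,\infty)$. By \eqref{hypcone} and Lemma \ref{L.spread}, for large $t$,
\begin{equation}\label{rec}
N(t)^d\lesssim N(t-\tau)^{d-1}\exp\Big(-At+\int_{t_0}^tK_1\,ds\Big).
\end{equation}
So $y(t):=e^{At/2}N(t)$ satisfies $y(t)^d\lesssim y(t-\tau)^{d-1}$, and is therefore bounded. This makes $K_1$ integrable on $[t_0,\infty)$. Now \eqref{rec} gives the same inequality for $y(t):=e^{At}N(t)$, which is hence bounded as well.
\end{proof}

\subsection{Blow-up Below the Critical Amplitude}\label{S.blow}
In this subsection $M$ is the exact mass of $n$, the second moment of $n_0$ is finite, and
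\[
\Sigma(t):=\frac1M\int x\otimes x\;n(t,x)\,dx .
\]
Symmetrizing \eqref{field} shows that for each symmetric $P\geq0$,
\begin{equation}\label{sym}
\mathcal I_P:=-2\int n\,Px\cdot\na c\,dx=\frac1\omega\iint\frac{(x-y)\cdot P(x-y)}{|x-y|^d}\,n(x)n(y)\,dx\,dy\geq0.
\end{equation}
Testing the equation with $(\xi\cdot e^{-tAB}x)^2$ for $\xi\in\rr^d$, and using this sign, we get
\begin{equation}\label{cov}
\Sigma(t)\leq e^{tAB}\big(\Sigma(0)+2Q_t\big)e^{tAB^T}.
\end{equation}
We write $s_1^2\leq\dots\leq s_d^2$ for the eigenvalues of a positive definite matrix $\Gamma$. The product $s_3\cdots s_d$ equals $1$ when $d=2$.

The next two lemmas give an anisotropic version of the classical second moment argument \cite{BDP,CPZ,CCE}. Only two directions need to collapse, so it applies to very long needles.

\begin{lem}\label{L.int}
Let $\Pi$ be an orthogonal projection of rank two. If $\Sigma\leq\Gamma$ and $\Pi\Gamma\Pi\leq\Lambda s_1^2\Pi$, then
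\[
\mathcal I_\Pi\geq\frac{M^2}{C(d,\Lambda)\,s_3\cdots s_d}.
\]
\end{lem}

\begin{proof}
If $d=2$, then $\mathcal I_\Pi=M^2/2\pi$ by \eqref{sym}. Let $d\geq3$, so that $\na c\in H^1$. We substitute $n=-\de c$ and integrate by parts. The errors from a cutoff at radius $R$ are $O(\int_{|x|>R}|\na c|^2)$ and vanish in the limit. Since $\tr\Pi=2$, we obtain
\[
\mathcal I_\Pi=2\int\big(|\na c|^2-|\Pi\na c|^2\big)dx=\frac2{(2\pi)^d}\int\frac{|\eta|^2}{|\xi|^4}|\widehat n(\xi)|^2d\xi,
\]
where $\xi=\eta+\eta'$ with $\eta\in\ker\Pi$ and $\eta'=\Pi\xi$. If $|\eta'|\leq|\eta|$, then $\eta'\cdot\Gamma\eta'\leq\Lambda\,\eta\cdot\Gamma\eta$. If also $\eta\cdot\Gamma\eta\leq(2+2\Lambda)^{-1}$, then $\xi\cdot\Gamma\xi\leq1$, so that
\[
|\widehat n(\xi)|\geq\int\cos(\xi\cdot x)\,n\,dx\geq M\big(1-\tfrac12\xi\cdot\Sigma\xi\big)\geq\tfrac12M.
\]
The integral of $|\eta|^2|\xi|^{-4}$ over the disc $|\eta'|\leq|\eta|$ is at least $\pi/4$. By eigenvalue interlacing, the ellipsoid $\{\eta\in\ker\Pi:\eta\cdot\Gamma\eta\leq(2+2\Lambda)^{-1}\}$ has $(d-2)$-dimensional volume at least $(C(d,\Lambda)s_3\cdots s_d)^{-1}$. The claim follows.
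\end{proof}

\begin{lem}\label{L.crit}
There is $C_0$ such that if $\Sigma(t_0)\leq\Gamma$ at some time $t_0$ and
\[
M\geq C_0\,s_3\cdots s_d\,(1+As_2^2),
\]
then the solution blows up in finite time.
\end{lem}

\begin{proof}
We may take $t_0=0$ and, after enlarging $\Gamma$, assume $s_1=s_2=:s$. Suppose that the solution exists on $[0,T]$ with $T:=\min\{s^2,1/A\}$. On this interval $\|e^{\pm tAB}\|\lesssim1$ and $Q_t\leq C\Gamma$, so \eqref{cov} gives
\[
\Sigma(t)\leq\Gamma_t:=Ce^{tAB}\Gamma e^{tAB^T}.
\]
The ordered eigenvalues of $\Gamma_t$ are comparable to those of $\Gamma$.

Let $Y$ be the span of the eigenvectors of $\Gamma$ corresponding to $s_3^2,\dots,s_d^2$, and let $\Pi_t$ be the orthogonal projection onto $(e^{tAB}Y)^\perp$. The matrix $e^{tAB^T}$ maps the range of $\Pi_t$ into $Y^\perp$, so $\Pi_t\Gamma_t\Pi_t\leq Cs^2\Pi_t$. Therefore Lemma \ref{L.int} applies to $\Gamma_t$ and $\Pi_t$, and
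\[
V(t):=\int|\Pi_tx|^2n(t,x)\,dx\lesssim Ms^2 .
\]
Since $|\Pi_tx|$ is the distance from $x$ to a subspace transported by the flow, we have $(\pa_t+ABx\cdot\na)|\Pi_tx|^2\leq2A\|B\|\,|\Pi_tx|^2$. Hence for large $C_0$,
\[
V'\leq2A\|B\|V+4M-\mathcal I_{\Pi_t}\leq CM(1+As^2)-\frac{M^2}{Cs_3\cdots s_d}\leq-\frac{C_0}{2C}M(1+As^2).
\]
As $V(0)\leq2Ms^2$ and $(1+As^2)T\geq s^2$, this forces $V(T)<0$ when $C_0$ is large, a contradiction.
\end{proof}

Lemma \ref{L.crit} requires a density of order $A$, while our data have height one. To close this gap we let the solution concentrate itself. Without diffusion and flow, uniform elliptical patches remain elliptical and collapse \cite{BLL}. The ODE below is the analogous motion of an ellipsoid in a linear flow, in the spirit of Kida's vortex \cite{Kida}.

\begin{lem}\label{L.ell}
Let $t_1\in(0,1)$ and let $\Gamma_1$ be positive definite. With $\rho$ from \eqref{rho}, the problem
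\begin{equation}\label{ODE}
\Gamma'=A(B\Gamma+\Gamma B^T)-2\rho\av{\frac{\theta\otimes\theta}{\theta\cdot\Gamma^{-1}\theta}},\qquad\Gamma(t_1)=\Gamma_1,
\end{equation}
has a positive definite solution on $[0,t_1]$. The ellipsoids $E_t:=\{x\cdot\Gamma(t)^{-1}x\leq1\}$ satisfy $|E_t|=(1-t)|E_0|$, and
\begin{equation}\label{back}
\Gamma(t)\geq e^{-(t_1-t)AB}\,\Gamma_1\,e^{-(t_1-t)AB^T}.
\end{equation}
If $0\leq n_0\leq1$ has mass $M=|E_0|$, then $F(t):=\tr\big(\Gamma(t)^{-1}\Sigma(t)\big)-\frac d{d+2}$ satisfies
\begin{equation}\label{F}
F'\leq2\tr\Gamma^{-1}+2\rho F\qquad\text{on }(0,t_1).
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1: The ODE.} The average in \eqref{ODE} is positive definite, so $e^{-tAB}\Gamma(t)e^{-tAB^T}$ decreases in $t$. This gives \eqref{back}. Since $\tr B=0$, we also have $(\log\det\Gamma)'=-2\rho$, which gives the volume of $E_t$. A positive lower bound on $\Gamma$ and an upper bound on $\det\Gamma$ keep $\Gamma$ in a compact set of positive definite matrices. So the solution extends back to $t=0$.

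\smallskip
\textbf{Step 2: Reduction to lines.} Let $P:=\Gamma^{-1}$ and $q:=x\cdot Px$. By \eqref{ODE},
\[
\pa_tq+ABx\cdot\na q=2\rho\av{\frac{(\theta\cdot Px)^2}{\theta\cdot P\theta}}.
\]
Together with \eqref{lines}, this gives
\begin{equation}\label{Fprime}
MF'=2M\tr P+\av{D_\theta},\qquad D_\theta:=2\int n\Big(\rho\,\frac{(\theta\cdot Px)^2}{\theta\cdot P\theta}+(\theta\cdot Px)\,\mathcal E_\theta\Big)dx .
\end{equation}
Fix $\theta$ and let $a:=\theta\cdot P\theta$. Parametrize a line parallel to $\theta$ as $x_*+s\theta$, where $x_*$ minimizes $q$ on the line. Then $\theta\cdot Px=as$ and $q=q(x_*)+as^2$. With $f(s):=n(t,x_*+s\theta)$, the contribution of this line to $D_\theta$ is
\begin{equation}\label{oneline}
2a\Big(\rho\int s^2f\,ds-\frac14\iint|s-s'|f(s)f(s')\,ds\,ds'\Big).
\end{equation}

\smallskip
\textbf{Step 3: Rearrangement.} Let $\Phi(s):=\int_{-\infty}^sf$, $m:=\Phi(\infty)$, and $f^*:=\rho\mathbf 1_{\{|s|\leq m/2\rho\}}$. Since $f\leq\rho$ by \eqref{rho},
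\[
\frac14\iint|s-s'|f(s)f(s')\,ds\,ds'=\frac12\int\Phi(m-\Phi)\,ds\geq\frac1{2\rho}\int\Phi(m-\Phi)f\,ds=\frac{m^3}{12\rho}=\rho\int s^2f^*ds .
\]
As $f$ and $f^*$ have the same integral, \eqref{oneline} is at most $2\rho\int q\,(f-f^*)\,ds$.

Let $n^\theta$ be the function obtained by replacing $f$ with $f^*$ on each line parallel to $\theta$. It takes values in $[0,\rho]$ and has mass $M=\rho|E_t|$. Therefore $(q-1)(n^\theta-\rho\mathbf 1_{E_t})\geq0$, and integration gives
\[
\int q\,n^\theta dx\geq\rho\int_{E_t}q\,dx=\frac d{d+2}M.
\]
So $D_\theta\leq2\rho\int q\,(n-n^\theta)\,dx\leq2\rho MF$ for each $\theta$, and \eqref{Fprime} yields \eqref{F}.
\end{proof}

\begin{prop}\label{P.blow}
Let $A\geq0$, and let $\Gamma$ satisfy $\Gamma\geq e^{rB}e^{rB^T}$ for all $r\in[0,A]$. Then there is $n_0\in C_c^\infty(\rr^d)$ with
\[
0\leq n_0\leq1,\qquad\|n_0\|_1\leq C(1+A)^{d+1}s_2^2\,s_3\cdots s_d,
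\]
such that the solution to \eqref{PKS} blows up in finite time.
\end{prop}

\begin{proof}
Taking $r=0$ shows that $s_1\geq1$. After enlarging $\Gamma$, we may assume $s_1=s_2$. Let $\rho_1:=\Lambda(1+A)$, with a large constant $\Lambda\geq2$, and set
\[
t_1:=1-\rho_1^{-1},\qquad R^2:=d\rho_1^2,\qquad\Gamma_1:=R^2\Gamma .
\]
Let $\Gamma(t)$ solve \eqref{ODE}. By \eqref{back} and the hypothesis, $\Gamma(t)\geq R^2I$ on $[0,t_1]$, so $\tr\Gamma(t)^{-1}\leq\rho_1^{-2}$.

The datum $\mathbf 1_{E_0}$ has $F(0)=0$, so we can choose a mollification $n_0$ of it with $F(0)\leq\rho_1^{-2}$. By \eqref{F}, we have $(\rho^{-2}F)'\leq2\rho_1^{-2}$, and hence $F(t_1)\leq3$. Thus $\tr(\Gamma_1^{-1}\Sigma(t_1))\leq4$, which implies $\Sigma(t_1)\leq4R^2\Gamma$. The mass is
\[
M=\rho_1|E_{t_1}|=\frac\omega d\,\rho_1R^d\,s_2^2\,s_3\cdots s_d .
\]
So the hypothesis of Lemma \ref{L.crit}, for the matrix $4R^2\Gamma$ at time $t_1$, reads
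\[
\rho_1R^2s_2^2\geq C\big(1+4AR^2s_2^2\big).
\]
Since $Rs_2\geq1$, this holds once $\Lambda$ is large. Finally, $\rho_1R^d\lesssim(1+A)^{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.hyp}(ii)]
Apply Proposition \ref{P.blow} with $\Gamma=\diag(1,\dots,1,e^{2A})$. The product $s_2^2s_3\cdots s_d$ equals $e^{2A}$ if $d=2$ and $e^A$ if $d\geq3$. So we obtain a blowing up solution with mass at most $C(1+A)^{d+1}e^{A/\vartheta_d}$, which is at most $\mu$ in the stated range of $A$.
\end{proof}

\section{Shear Flow Regime}\label{S.shear}

Let $B$ now be from \textbf{(A2)}. The first two coordinates of $Q_t$ form the block
\[
\begin{pmatrix}t+A^2t^3/3&-At^2/2\\-At^2/2&t\end{pmatrix},
\]
and its remaining diagonal entries are $t$. So \eqref{linear} gives
\begin{equation}\label{shearlin}
\|\mathcal S_tf\|_\infty\lesssim\frac{\|f\|_1}{t^{d/2}(1+At)},\qquad
\|\mathcal S_t\pa_1f\|_\infty\lesssim\frac{\|f\|_\infty}{t^{1/2}(1+At)},\qquad
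\|\mathcal S_t\pa_jf\|_\infty\lesssim\frac{\|f\|_\infty}{t^{1/2}}\quad(j\geq2).
\end{equation}
The idea is to show first that the one-dimensional marginals of $n$ become small. For $r\in\rr$, let $\sigma_r(t,\cdot)$ be the density of the image of $n(t)\,dx$ under $x\mapsto x_1+rx_2$, and let
\[
\sigma(t):=\sup_{r\in\rr}\|\sigma_r(t,\cdot)\|_\infty .
\]

\begin{lem}\label{L.marg}
Let $0\leq n\leq2$ be continuous, with $\|n\|_1\leq M$.

(i) We have $\|\pa_jc\|_\infty\lesssim\sigma^{1/(d-1)}$ for $j\geq2$.

(ii) If $\varphi\geq0$ is smooth and has variation at most $2\|\varphi\|_\infty$ on each line, then $\|\na\varphi\cdot\na c\|_1\leq M\|\varphi\|_\infty$.
\end{lem}

\begin{proof}
Let $m_\theta(x):=\int_\rr n(x+s\theta)\,ds$, so that $|\mathcal E_\theta|\leq\frac12m_\theta$ in \eqref{lines}.

(i) If $d=2$, then $|\theta_2|m_\theta$ is a value of $\sigma_r$ with $r=-\theta_1/\theta_2$, so $|\pa_2c|\leq\frac12\sigma$. If $d\geq3$, then a ball of radius $R$ carries mass $O(\min\{R^d,\sigma R\})$. So \eqref{field} gives $|\na c|\lesssim\int_0^\infty\min\{1,\sigma R^{1-d}\}\,dR\lesssim\sigma^{1/(d-1)}$.

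(ii) We have $|\na\varphi\cdot\na c|\leq\frac12\av{|\theta\cdot\na\varphi|\,m_\theta}$. For each $\theta$, integrate first along the lines parallel to $\theta$, on which $m_\theta$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.shear}(i)]
We may assume $M\geq1$. Let $\ep:=M/A$ be small, so that $A\geq1$. We work on $(0,\frac12]$, where $n\leq2$. By \eqref{field},
\begin{equation}\label{d1c}
\sup_{t\leq1/2}\|\pa_1c(t)\|_\infty\int_0^\infty\frac{d\tau}{\tau^{1/2}(1+A\tau)}\lesssim M^{1/d}A^{-1/2}\leq\ep^{1/d}.
\end{equation}

\smallskip
\textbf{Step 1: Two bounds on the nonlinear term.} Let $G_v(z):=(4\pi v)^{-1/2}e^{-z^2/4v}$. For $r,y\in\rr$ and $v_0>0$, let
\[
\varphi_\tau(x):=G_{v(\tau)}\big(x_1+(r+A\tau)x_2-y\big),\qquad v(\tau):=v_0+\int_0^\tau\big(1+(r+As)^2\big)ds .
\]
Then $\varphi_\tau=\mathcal S_\tau^*\varphi_0$, and $v(\tau)\gtrsim\tau\big(1+A^2\tau^2+(r+A\tau)^2\big)$. Duhamel's formula gives
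\begin{equation}\label{duh}
(G_{v_0}*\sigma_r(t))(y)=\int\varphi_t\,n_0\,dx+\int_0^tT(\tau)\,d\tau,\qquad T(\tau):=\int(n\na c)(t-\tau)\cdot\na\varphi_\tau\,dx .
\end{equation}
The first integral is $O(Mt^{-1/2}(1+At)^{-1})$. Lemma \ref{L.marg}(ii) yields
\begin{equation}\label{T1}
|T(\tau)|\lesssim\frac M{\tau^{1/2}(1+A\tau)}\leq\ep\,\tau^{-3/2}.
\end{equation}
Letting $v_0\to0$, we see in particular that $\sigma(t)\lesssim Mt^{-1/2}$.

On the other hand, $\na\varphi_\tau$ is $G'_{v(\tau)}$ times the vector $(1,r+A\tau,0,\dots,0)$, and $\|G_v'\|_1\lesssim v^{-1/2}$. Using Lemma \ref{L.marg}(i) and $\sigma^{1/(d-1)}\leq1+\sigma$, we obtain
\begin{equation}\label{T2}
|T(\tau)|\lesssim\sigma(t-\tau)\left(\frac{\|\pa_1c(t-\tau)\|_\infty}{\tau^{1/2}(1+A\tau)}+\frac{1+\sigma(t-\tau)}{\tau^{1/2}}\right).
\end{equation}

\smallskip
\textbf{Step 2: The marginals are small.} Let $\bar\sigma:=\sup_{[t/2,t]}\sigma<\infty$ and $\tau_0:=\min\{t/2,\ \ep(1+\bar\sigma)^{-2}\}$. In \eqref{duh}, we use \eqref{T1} for $\tau>\tau_0$, and \eqref{T2} with \eqref{d1c} for $\tau\leq\tau_0$. This gives
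\[
\sigma(t)\lesssim\ep t^{-3/2}+\ep\tau_0^{-1/2}+\bar\sigma\big(\ep^{1/d}+(1+\bar\sigma)\tau_0^{1/2}\big)\lesssim\ep^{1/2}t^{-3/2}+\ep^{1/d}\bar\sigma .
\]
So the finite quantity $Z:=\sup_{0<t\leq1/2}t^{3/2}\sigma(t)$ satisfies $Z\lesssim\ep^{1/2}+\ep^{1/d}Z$. For small $\ep$, it follows that $Z\lesssim\ep^{1/2}$.

\smallskip
\textbf{Step 3: The density is small.} By Step 2 and Lemma \ref{L.marg}(i), we have $\|\pa_jc(t)\|_\infty\lesssim\ep^{1/(2d-2)}$ for $j\geq2$ and $t\in[\frac14,\frac12]$. Duhamel's formula on this interval, together with \eqref{shearlin} and \eqref{d1c}, gives
\[
\|n(\tfrac12)\|_\infty\lesssim\ep+\ep^{1/d}+\ep^{1/(2d-2)} .
\]
So $\|n(\frac12)\|_\infty\leq1$ for small $\ep$, and restarting finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.shear}(ii)]
Let $a:=\max\{A,1\}$ and let $R\geq1$ be a large constant. Take $n_0$ to be the indicator function of the box
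\[
\{|x_1|\leq aR^3,\ |x_j|\leq R\text{ for }j\geq2\},
\]
whose volume is $M=2^daR^{d+2}$. Suppose that the solution exists on $[0,R^2]$. On this interval \eqref{cov} gives $\Sigma_{11}\lesssim a^2R^6$ and $\Sigma_{jj}\lesssim R^2$ for $j\geq2$, so that
\[
\Sigma(t)\leq\Gamma:=C\diag(a^2R^6,R^2,\dots,R^2),
\]
with $C$ independent of $R$. Let $\Pi$ be the projection onto the $(x_2,x_3)$-plane. Lemma \ref{L.int} gives $\mathcal I_\Pi\gtrsim M^2/(aR^d)\gtrsim MR^2$.

The flow preserves $|\Pi x|$, so $V:=\int|\Pi x|^2n\,dx$ satisfies $V'=4M-\mathcal I_\Pi\leq-C^{-1}MR^2$ when $R$ is large. As $V(0)\leq2MR^2$, this is impossible on all of $[0,R^2]$ once $R^2>2C$. Hence we have blow-up with mass $O(\max\{A,1\})$, which proves the claim.
\end{proof}

\section{General Linear Flows}\label{S.gen}

\begin{proof}[Proof of Theorem \ref{T.gen}]
For the lower bounds in (i) and (ii), apply Proposition \ref{P.blow} with $\Gamma=b^2I$, where $b:=\sup_{r\in[0,A]}\|e^{rB}\|$. This gives blow-up with mass $O((1+A)^{d+1}b^d)$. We always have $b\leq e^{A\|B\|}$, and in case (ii) we have $b\lesssim(1+A)^{d-1}$. Both lower bounds follow.

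\smallskip
\textbf{Upper bound in (i).} Since $\tr B=0$, some eigenvalue has a positive real part. Pick $\nu>0$ smaller than all positive real parts of eigenvalues. Split $\zeta=\zeta_++\zeta_-$ along the unstable and stable subspaces of $B-\nu I$, and define a symmetric matrix $H$ by
\[
\zeta\cdot H\zeta:=\int_0^\infty\Big(|e^{-s(B-\nu I)}\zeta_+|^2-|e^{s(B-\nu I)}\zeta_-|^2\Big)ds .
\]
Then $H$ has a positive eigenvalue, and $2\zeta\cdot H(B-\nu I)\zeta=|\zeta_+|^2+|\zeta_-|^2\geq\frac12|\zeta|^2$. So \eqref{cone} holds with $\beta=\nu A$ whenever $\|\na^2c\|_\infty\leq A/(4\|H\|)$. By Lemma \ref{L.der}, this is the case on $[2/A,t_*]$ if $A\geq C\log M$ with $C$ large. Lemmas \ref{L.spread} and \ref{L.der} then give
\[
\|n(t_*)\|_\infty^d\lesssim MA^{d/2}e^{-\nu At_*}.
\]
So $\|n(t_*)\|_\infty\leq1$ after increasing $C$, and we can restart.

\smallskip
\textbf{Upper bound in (ii).} We first show that
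\begin{equation}\label{det}
\det Q_t\gtrsim t^d(At)^2\qquad\text{when }At\geq1 .
\end{equation}
Passing to a complex Jordan basis changes $\det Q_t$ by at most a constant factor. Consider a Jordan block $J$ of size $m$ with an imaginary eigenvalue. The matrix $\int_0^se^{-rJ}e^{-rJ^*}dr$ dominates the Gram matrix of the functions $(-r)^j/j!$, $0\leq j<m$, on $[0,s]$, whose determinant is a positive constant times $s^{m^2}$. Some block has size at least two, so the squares of the sizes sum to at least $d+2$. Taking $s=At$ gives \eqref{det}.

Next,
\[
(\pa_t+ABx\cdot\na-\de)n^2=-2|\na n|^2-2n\na c\cdot\na n+2n^3\leq\big(\tfrac12|\na c|^2+2n\big)n^2 .
\]
Let $T:=\frac12M^{-2/d}$. By \eqref{rho} and \eqref{field}, the last bracket is $O(1/T)$ on $[0,T]$. If $AT\geq1$, the comparison principle, \eqref{linear}, and \eqref{det} give
\[
\|n(T)\|_\infty^2\lesssim\|\mathcal S_T(n_0^2)\|_\infty\lesssim\frac M{T^{d/2}AT}\lesssim\frac{M^{3}}A.
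\]
So we can restart when $A\geq CM^3$.

\smallskip
\textbf{Case (iii).} Here there is a positive definite $P$ with $PB+B^TP=0$. Let $n_0$ be the indicator function of $B(0,R)$, let $M$ be its mass, and let $V:=\int x\cdot Px\;n\,dx$. The flow does not contribute to $V'$. By \eqref{sym} and Jensen's inequality,
\[
V'=2M\tr P-\mathcal I_P\leq CM-C^{-1}M^2(V/M)^{(2-d)/2}.
\]
As long as $V\leq V(0)\lesssim MR^2$, the right-hand side is at most $M(C-C^{-1}R^2)$. If $R$ is a large constant, $V$ therefore decreases at a fixed positive rate. So the solution cannot be global, whatever $A$ is.
\end{proof}

\appendix

\section{Well-posedness and Regularity}

We collect here the local theory used above. The arguments are standard. By a solution we mean a function $n\in C([0,T);L^1)\cap L^\infty_{\rm loc}([0,T);L^\infty)$ that satisfies
\begin{equation}\label{mild}
n(t)=\mathcal S_tn_0-\int_0^t\mathcal S_{t-s}\na\cdot(n\na c)(s)\,ds .
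\end{equation}

\begin{thm}[Local well-posedness]\label{T.loc}
For data \eqref{data} there is a unique maximal solution, defined on some $[0,T_{\max})$. It is non-negative, conserves mass, and is smooth for $t>0$, with spatial derivatives bounded on compact subintervals of $(0,T_{\max})$. If $T_{\max}<\infty$, then $\|n(t)\|_\infty\to\infty$ as $t\to T_{\max}$. Moreover:

(a) $T_{\max}\geq1/L$, and $\|n(t)\|_\infty\leq L/(1-Lt)$ for $t<1/L$.

(b) $\|\na n(t)\|_\infty\leq CLt^{-1/2}$ for $0<t\leq\tau:=C^{-1}\big(A+L+M^{2/d}L^{2-2/d}\big)^{-1}$.

(c) If $n_0\not\equiv0$, then $n(t)/\|n_0\|_1$ is the law of the solution to $dX_t=U(t,X_t)\,dt+\sqrt2\,dW_t$, where $U=ABx+\na c$ and $X_0$ has law $n_0/\|n_0\|_1$. If $n_0$ has a finite second moment, then so does $n(t)$, and for each quadratic form $q(t,\cdot)$ that is $C^1$ in $t$,
\[
\frac d{dt}\int q\,n\,dx=\int(\pa_tq+U\cdot\na q+\de q)\,n\,dx.
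\]
\end{thm}

\begin{proof}
For $t\leq1/A$, the matrix $Q_t$ is comparable to $tI$. So \eqref{kernel} gives
\[
\|\mathcal S_tf\|_p\leq\|f\|_p,\qquad\|\na\mathcal S_tf\|_p+\|\mathcal S_t\na f\|_p\lesssim t^{-1/2}\|f\|_p\qquad(1\leq p\leq\infty).
\]
Consider the norm
\[
\sup_{0<t\leq\tau}\big(M^{-1}\|n(t)\|_1+L^{-1}\|n(t)\|_\infty+L^{-1}t^{1/2}\|\na n(t)\|_\infty\big).
\]
By \eqref{field}, the integral in \eqref{mild} is a bilinear map whose bound in this norm is $O(\tau^{1/2}M^{1/d}L^{1-1/d}+\tau L)$. For the gradient term, we write $\na\cdot(n\na c)=\na n\cdot\na c-n^2$. The contraction principle now gives a solution satisfying (b). The same estimate without the gradient term gives uniqueness and the blow-up criterion. Differentiating \eqref{mild} and iterating gives the higher regularity.

The equation reads $\pa_tn+U\cdot\na n=\de n+n^2$. Since $U$ grows at most linearly, the maximum principle holds for bounded functions, with barrier $e^{Ct}(1+|x|^2)$. This yields non-negativity and (a), while integrating \eqref{mild} gives conservation of mass.

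Finally, Lemma \ref{L.hess} and (b) show that $\|\na U(t)\|_\infty$ is locally integrable on $[0,T_{\max})$. So the stochastic equation has a unique strong solution. Its law and $n/\|n_0\|_1$ solve the same linear equation of the form \eqref{mild}, with the bounded field $\na c$ regarded as given. They coincide by Gronwall's inequality in total variation. The remaining claims follow from the linear growth of $U$ and It\^o's formula.
\end{proof}

\end{document}
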